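# Cole–Hopf Coordinates from Two Snapshots: Nonlocal Encoders at Arbitrary Time Lag

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stochastic field is often recorded too slowly for its short-time increments to be measured, and the variables that simplify its dynamics need not be local. Mensi *et al.* recently showed numerically that the Cole–Hopf map of the lattice Kardar–Parisi–Zhang (KPZ) equation can be learned from short-time increments with a site-by-site encoder. We prove that neither restriction is needed. The joint law of two snapshots, any time apart, singles out the Cole–Hopf map among all continuous invertible encoders onto the positive orthant, up to relabeling and rescaling. It also fixes the drift and the noise among all nondegenerate linear latent equations. Minimizers of a two-snapshot loss converge to this solution, and its parameters can be estimated at the parametric rate.

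The proof rests on a rigidity property of high positive and negative moments. For a broad class of other growth equations, this property reduces the existence of an exact linearization to a finite-dimensional question, yields a finite-sample test, and rules out polynomial drifts.

## I. Introduction

An equation inferred from fluctuating data has physical meaning only if the data exclude its competitors. The issue is acute when the coordinates are learned along with the equation, since a flexible change of variables might compensate for the wrong dynamics.

Interface growth is a natural setting for this question. The KPZ equation [1],

$$\partial_t h=\nu\,\partial_x^2h+\frac{\lambda}{2}(\partial_xh)^2+\sqrt{2D}\,\eta, \tag{1}$$

becomes a heat equation with multiplicative noise in the Cole–Hopf variable $z=e^{\alpha h}$, with $\alpha=\lambda/2\nu$ [2,3].

Autoencoders can find linearizing variables for deterministic systems [4]. Mensi *et al.* [5] carried this program over to lattice KPZ dynamics. They combined a pointwise encoder with a linear latent equation and matched the drift and covariance of short-time increments. Their trained encoder is close to an exponential, with fitted exponent $0.96$ for a true value of $1$. They also identify three limitations: the data must be finely sampled, the encoder must be local, and the loss does not certify that a linearization exists. Their nonlocal autoencoder reproduces several observables but does not return the Cole–Hopf map.

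Related uniqueness results use stronger information or a different model. Hasan *et al.* [6] identify latent coordinates up to an isometry when transitions are given by a Gaussian Euler step. Wang *et al.* [7] identify them up to permutation, scaling and shift from continuous paths in two noise regimes. Reference [8] identifies the generator of a directly observed linear equation from the law of its paths. Classical linearization criteria start from known coefficients [9], and maps that intertwine two heat semigroups are known to be isometries [10]. At a finite lag the transition law is not Gaussian and quadratic variations are not observed. Even for a linear system, different generators can then produce the same data, a phenomenon called aliasing [11].

In this work we show that the Cole–Hopf structure is nevertheless determined. Our main result, Theorem 2, states that a positive invertible encoder and a nondegenerate linear latent equation can reproduce lattice KPZ transitions at one lag only if

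$$\varphi_k(h)=c_k\,e^{\alpha h_{\pi(k)}}$$

for a permutation $\pi$ of the sites. The latent equation must then be the true one. The locality and smoothness of the encoder and the diagonal form of the noise are all conclusions. The mechanism is that a moment of large order $n$ probes an initial time window of length about $1/n$, whatever the lag.

Section II describes the data. Section III introduces the model and the loss, proves the main result, and derives guarantees for training. Section IV treats other growth equations, and Sec. V concludes. Three lemmas are proved in the appendices. All results are analytical, and no numerical experiments are reported.

## II. Lattice KPZ snapshots

On $N\ge2$ sites, consider the Itô equation

$$dz_i=(Kz)_i\,dt+z_i\,dB_i, \tag{2}$$

where $K_{ij}\ge0$ for $i\ne j$ and $B$ is a Brownian motion with invertible covariance $a$ per unit time. We call $K$ *connected* if it is irreducible. We call the noise *homogeneous* if the diagonal entries of $a$ all equal some $\sigma^2$ and its row sums all equal some $\bar a$. Every translation-invariant noise is homogeneous.

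By *KPZ data* we mean $h=\alpha^{-1}\log z$, with $\alpha\ne0$, $K$ symmetric and connected, and $a=\sigma^2I$. This covers finite lattices in any dimension. The equation used in Ref. [5] is the ring with

$$(Kz)_i=\nu\,\frac{z_{i+1}+z_{i-1}-2z_i}{\Delta x^2}+\frac{D\alpha^2}{\Delta x}z_i,\qquad \sigma^2=\frac{2D\alpha^2}{\Delta x}.$$

The dataset consists of $m$ independent pairs $(h(t_0),h(t_0+\tau))$ grown from $h(0)=0$. The times $t_0>0$ and $\tau>0$ are arbitrary.

The field $x=\log z$ satisfies

$$dx_i=\Big(\sum_jK_{ij}e^{x_j-x_i}-\frac{a_{ii}}2\Big)dt+dB_i. \tag{3}$$

More generally, we call an equation on $\mathbb R^d$ *regular* if it has the form

$$dY=b(Y)\,dt+dB,\qquad \partial_ib_i+\sum_{j\ne i}|\partial_jb_i|\le\rho, \tag{4}$$

with $b\in C^1$, a constant $\rho\ge0$, and invertible noise covariance. Equation (3) is regular with $\rho=0$. So is any smooth, order-preserving growth rule with such noise that commutes with height shifts.

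Let $\|\cdot\|$ denote the maximum norm on fields. Suppose two solutions of Eq. (4) have driving paths that differ by an absolutely continuous function $k$. Their difference obeys $\dot V=JV+\dot k$, where $J$ is an average of Jacobians of $b$. Following the largest coordinate of $V$ gives

$$\|V(t)\|\le e^{\rho t}\Big(\|V(0)\|+\int_0^t\|\dot k\|\,ds\Big). \tag{5}$$

In particular, for $Y(0)=y$,

$$\|Y(t)-y-B(t)\|\le e^{\rho t}\int_0^t\|b(y+B(s))\|\,ds. \tag{6}$$

Solutions are therefore global and depend continuously on the initial point and the driving path. Every continuous path from $y$ solves Eq. (4) for some driving path. Hence the solution has *full support*: each uniform neighborhood of such a path has positive probability.

For homogeneous noise we also use the directed-polymer representation [12],

$$z_i(t)=\int\mu(d\gamma)\,\exp\Big(\int_0^t dB_{\gamma(s)}(s)-\frac{\sigma^2t}{2}\Big). \tag{7}$$

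Here $\gamma$ runs over piecewise constant paths ending at $i$. A path through the sites $j_0,\dots,j_r=i$, with jumps at times $s_1<\dots<s_r$, has weight

$$z_{j_0}(0)\,\prod_{p=1}^rK_{j_pj_{p-1}}\;\exp\Big(\int_0^tK_{\gamma(s)\gamma(s)}ds\Big)\,ds_1\cdots ds_r.$$

The total mass of $\mu$ is $(e^{tK}z(0))_i$.

Write $z(t)=A(t)z(0)$. For connected $K$ the entries of $A(t)$ are positive, and Jensen's inequality applied to Eq. (7) gives

$$\mathbb E\,A_{ij}(t)^p\le (e^{tK})_{ij}^{\,p}\;e^{p(p-1)\sigma^2t/2}\qquad(p\ge1\text{ or }p<0). \tag{8}$$

Thus these entries have finite moments of every real order.

## III. Nonlocal interpretable model

### A. Architecture

Let $O=(0,\infty)^N$. The encoder $\varphi:\mathbb R^N\to O$ and the decoder $\Psi:O\to\mathbb R^N$ are arbitrary continuous maps with $\Psi\circ\varphi=\mathrm{id}$. The image of $\varphi$ is open by invariance of domain. It is closed in $O$ because it is the fixed set of $\varphi\circ\Psi$. The two maps are therefore inverse homeomorphisms.

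The latent field follows a general linear equation,

$$dw=K_\theta w\,dt+\sum_{k=1}^rM_kw\,dW_k, \tag{9}$$

with arbitrary real matrices and independent standard Brownian motions. We assume only that it is *nondegenerate*, meaning that the vectors $M_kw$ span $\mathbb R^N$ for some $w$. The latent equation of Ref. [5] is the case $M_k=Me_ke_k^\top$, which is nondegenerate when $M$ is invertible.

The model is *exact at lag $\tau$* if, for every $h$, the variable $w(\tau)$ started from $\varphi(h)$ has the law of $\varphi(h(\tau))$ given $h(0)=h$. Both laws depend continuously on $h$, and $h(t_0)$ has full support. Exactness is therefore equivalent to reproducing the joint law of the two snapshots.

**Lemma 1.** *If the model is exact for data from a regular equation, then Eq. (9) has the form (2), with drift matrix $K_\theta$ and an invertible covariance $a_\theta$.*

The proof is in Appendix A. We may thus parametrize models by $\theta=(f,K_\theta,a_\theta)$, where $f=\log\varphi$ componentwise.

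### B. Two-snapshot loss

For each data pair $(h_l,h_l')$, draw one standard Brownian path $W_l$ and keep it fixed. Solve the latent equation from $\varphi(h_l)$ over time $\tau$ with noise $a_\theta^{1/2}W_l$, and decode the result to obtain $\hat h_l$.

Let $\chi$ be the feature map of a Gaussian kernel on $\mathbb R^{2N}$ with peak value $1$, taking values in its Hilbert space $\mathcal H$. We use the maximum mean discrepancy [13]

$$\mathcal L_m(\theta)=\Big\|\frac1m\sum_{l=1}^m\big[\chi(h_l,h_l')-\chi(h_l,\hat h_l)\big]\Big\|_{\mathcal H}. \tag{10}$$

Its population version $\mathcal L(\theta)$ has an expectation in place of the sample average.

Let $\mathcal F_\Lambda$ be the family of models such that

$$\Lambda^{-1}\|h-h'\|\le\|f(h)-f(h')\|\le\Lambda\|h-h'\|,\qquad \|f(0)\|\le\Lambda,$$

with $|K_{\theta,ij}|\le\Lambda$ and the spectrum of $a_\theta$ in $[\Lambda^{-1},\Lambda]$. This family is infinite-dimensional and imposes no locality. By the Arzelà–Ascoli theorem it is compact for locally uniform convergence, and $f^{-1}$ depends continuously on $f$.

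**Lemma 2.** *For data from a regular equation:*

*(i) $\mathcal L(\theta)=0$ if and only if $\theta$ is exact.*

*(ii) If $\theta$ is exact, then with probability at least $1-\delta$,*

$$\mathcal L_m(\theta)\le\varepsilon_m(\delta):=\frac{\sqrt2+2\sqrt{\log(1/\delta)}}{\sqrt m}.$$

*(iii) $\mathcal L$ is continuous on $\mathcal F_\Lambda$, and almost surely $\mathcal L_m\to\mathcal L$ uniformly on $\mathcal F_\Lambda$.*

*Proof.* Gaussian kernel means determine probability laws [13], which gives (i).

The summands in Eq. (10) are independent and have norm at most $\sqrt2$. For an exact model they are centered, so $\mathbb E\mathcal L_m\le\sqrt{2/m}$. Changing one summand changes $\mathcal L_m$ by at most $2\sqrt2/m$. McDiarmid's inequality then gives $\mathbb P(\mathcal L_m-\mathbb E\mathcal L_m>\varepsilon)\le e^{-m\varepsilon^2/4}$, which proves (ii).

Each summand is a bounded continuous function of $\theta$. The strong law of large numbers in the separable Banach space $C(\mathcal F_\Lambda;\mathcal H)$ gives (iii) [14]. ∎

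The optimal population loss is thus known in advance to be zero whenever an exact model exists.

### C. Rigidity from high moments

The next two lemmas are proved in Appendices B and C. The first says that extreme moments depend on the initial condition in a very simple way.

**Lemma 3.** *Let $x$ solve Eq. (3) with homogeneous noise. Let $u(x)$ be either a coordinate $x_i$ or the function $-\sum_ix_i$. There are constants $\kappa>0$ and $c$ such that, for every initial point and as real $n\to\infty$,*

$$\log\mathbb E\,e^{nu(x(\tau))}=\frac{\kappa n^2}{2}+n\big[u(x(0))+c\big]+o(n). \tag{11}$$

Relation (11) involves only the transition law at lag $\tau$, so it survives any change of variables. The second lemma shows that it is very restrictive.

**Lemma 4.** *Let $Y$ solve a regular equation. If a measurable function $u$ satisfies Eq. (11) with $Y$ in place of $x$, for every initial point, then $u$ is convex.*

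**Theorem 1 (rigidity).** *Let $Y$ solve a regular equation on $\mathbb R^d$, and let $x$ solve Eq. (3) with homogeneous noise. Fix $\tau>0$, and let $\Theta:\mathbb R^d\to\mathbb R^N$ be measurable. Suppose that, for every $y$, the variable $\Theta(Y(\tau))$ with $Y(0)=y$ has the law of $x(\tau)$ with $x(0)=\Theta(y)$. Then $\Theta$ is affine.*

*Proof.* By Lemma 3, the functions $\Theta_1,\dots,\Theta_N$ and $-\sum_j\Theta_j$ satisfy Eq. (11) for the process $Y$. By Lemma 4 they are all convex. Then

$$-\Theta_i=-\sum_j\Theta_j+\sum_{j\ne i}\Theta_j$$

is convex as well, so $\Theta_i$ is affine. ∎

The map $\Theta$ need not be invertible, and the two dimensions may differ.

### D. Recovery of the Cole–Hopf structure

**Theorem 2 (main result).** *Consider KPZ data and any $\tau>0$. A model of Sec. III A is exact at lag $\tau$ if and only if there are a permutation $\pi$ and constants $c_k>0$ such that*

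$$\varphi_k(h)=c_ke^{\alpha h_{\pi(k)}},\qquad K_{\theta,kl}=\frac{c_k}{c_l}K_{\pi(k)\pi(l)},\qquad \sum_kM_kww^\top M_k^\top=\sigma^2\operatorname{diag}(w)^2\ \ \text{for all }w. \tag{12}$$

*In the parametrization of Ref. [5], the last condition says that $M$ is diagonal with entries $\pm\sigma$.*

*Proof.* The models (12) are relabeled and rescaled copies of Eq. (2), so they are exact. We prove the converse in three steps.

*Step 1: the encoder consists of monomials.* By Lemma 1, $Y=\log w$ solves a regular equation. Theorem 1 applies to $\Theta(y)=\alpha\Psi(e^y)$. This map is therefore an affine bijection, and

$$\varphi_k=c_k\prod_jz_j^{G_{kj}}$$

with $c_k>0$ and $G$ invertible.

*Step 2: $G$ is a permutation matrix.* Put $A=A(\tau)$. Equality of the first latent moments gives, for all $z\in O$,

$$c_k\,\mathbb E\prod_j(Az)_j^{G_{kj}}=\sum_l(e^{\tau K_\theta})_{kl}\;c_l\prod_jz_j^{G_{lj}}. \tag{13}$$

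On the simplex $\sum_jz_j=1$, each $(Az)_j$ lies between $\min_lA_{jl}$ and $\max_lA_{jl}$. By Eq. (8), the left side of Eq. (13) is bounded there between two positive constants.

The matrix $e^{\tau K_\theta}$ is nonnegative with positive diagonal. The upper bound therefore makes every monomial bounded on the simplex. Sending one coordinate to zero shows that all $G_{kj}\ge0$.

Now let $z$ approach a vertex $e_j$. The lower bound requires some monomial to stay away from zero, so some row of $G$ is supported on column $j$ alone. This holds for each of the $N$ columns. Hence $\varphi_k=c_kz_{\pi(k)}^{g_k}$ for a permutation $\pi$ and exponents $g_k>0$.

The right side of Eq. (13) is now a sum of functions of one variable each. Apply $\partial_{z_1}\partial_{z_2}$, which may be taken inside the expectation by Eq. (8). With $j=\pi(k)$ we obtain

$$g_k(g_k-1)\,\mathbb E\big[A_{j1}A_{j2}(Az)_j^{g_k-2}\big]=0.$$

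The expectation is positive, so $g_k=1$.

*Step 3: there is no aliasing.* Relabel and rescale the latent variables so that $w=z$. Equality of first moments gives $e^{\tau K_\theta}=e^{\tau K}$.

For symmetric matrices $C$, write $J_KC=KC+CK^\top$, and let $\Pi C$ be the diagonal part of $C$. Second moments evolve under

$$H=J_K+\sigma^2\Pi\quad\text{(data)},\qquad H_\theta C=J_{K_\theta}C+a_\theta\circ C\quad\text{(model)},$$

where $\circ$ is the entrywise product. The matrices $zz^\top$, $z\in O$, span the symmetric matrices, so $e^{\tau H_\theta}=e^{\tau H}$.

We now use self-adjointness, a classical remedy for aliasing [11], which here is assumed only for the data. Since $K$ is symmetric, it is a polynomial in $e^{\tau K}=e^{\tau K_\theta}$ and so commutes with $K_\theta$. The operator $H$ is self-adjoint for the trace inner product, so it likewise commutes with $H_\theta$.

Set $\Gamma=K_\theta-K$, $\Xi=a_\theta-\sigma^2I$ and $\mathcal DC=\Xi\circ C$. We have shown that

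$$e^{\tau\Gamma}=I,\qquad e^{\tau(J_\Gamma+\mathcal D)}=I.$$

Since $[J_\Gamma,J_K]=0$ and $[\mathcal D,\Pi]=0$, the relation $[H_\theta,H]=0$ reduces to

$$\sigma^2[J_\Gamma,\Pi]+[\mathcal D,J_K]=0.$$

Fix $i\ne k$. Apply this identity to $e_ke_k^\top$ and read entry $(i,k)$. Then apply it to $e_ie_k^\top+e_ke_i^\top$ and read entry $(k,k)$. The results are

$$\sigma^2\Gamma_{ik}=(\Xi_{kk}-\Xi_{ik})K_{ik},\qquad \sigma^2\Gamma_{ki}=(\Xi_{kk}-\Xi_{ik})K_{ki}.$$

Thus $\Gamma$ is symmetric, and $e^{\tau\Gamma}=I$ forces $\Gamma=0$. It follows that $e^{\tau\mathcal D}=I$, that is, $e^{\tau\Xi_{ij}}=1$ for all $i,j$. Hence $\Xi=0$. ∎

An exact fit at one lag therefore gives the correct dynamics at all times. The theorem also applies when the heights are recorded through an unknown homeomorphism, since this map can be composed with the encoder. Coupling between sites is essential: for diagonal $K$, every nonzero power of $z_i$ also obeys a linear equation.

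### E. Training and parameter estimation

**Theorem 3 (consistency).** *Consider KPZ data, and suppose $\mathcal F_\Lambda$ contains the true model. Let $\theta_m$ minimize $\mathcal L_m$ over $\mathcal F_\Lambda$ up to an error tending to zero. Then almost surely, after relabeling and rescaling the latent variables,*

$$f_m(h)\to\alpha h\ \text{ locally uniformly},\qquad K_{\theta_m}\to K,\qquad a_{\theta_m}\to\sigma^2I.$$

*Proof.* By Lemma 2, $\mathcal L(\theta_m)\to0$. Every limit point of the sequence is therefore exact, and has the form (12). Compactness of $\mathcal F_\Lambda$ completes the proof. ∎

Once the form (12) is established, its parameters can be estimated without simulating the model. Take a periodic lattice with translation-invariant $K$, and let $t_0=\tau$. Define

$$g(s)=\mathbb E\,e^{sh_i(2\tau)}-\big(\mathbb E\,e^{sh_i(\tau)}\big)^2.$$

**Proposition 1.** *The only nonzero root of $g$ is $s=\alpha$, and it is simple. The parameters $(\alpha,K,\sigma^2)$ have explicit asymptotically normal estimators with error of order $m^{-1/2}$.*

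*Proof.* We use a fractional-moment comparison of a kind familiar for directed polymers [15]. Write $z(2\tau)=Az$, where $z=z(\tau)$ and $A$ is an independent copy of $A(\tau)$. Put $S=\sum_jA_{ij}$, $q_j=A_{ij}/S$ and $p=s/\alpha$.

The variable $S$ has the law of $z_i(\tau)$, and $\mathbb Ez_j^p$ does not depend on $j$. Therefore

$$g(s)=\mathbb E\Big[S^p\Big(\big(\textstyle\sum_jq_jz_j\big)^p-\sum_jq_jz_j^p\Big)\Big].$$

All $q_j$ are positive, and $z$ is not constant across sites with positive probability. Jensen's inequality gives $g>0$ for $0<p<1$, and $g<0$ for $p\notin[0,1]$. At $p=1$ we have $g=0$, and strict convexity of $z\log z$ makes the $p$-derivative negative.

Now form three estimators.

1. Let $\hat\alpha$ be the root of the empirical version of $g$ in a compact interval that excludes $0$ and has $\alpha$ in its interior.
2. Regress $e^{\hat\alpha h(2\tau)}$ on $e^{\hat\alpha h(\tau)}$ by least squares to obtain a matrix $R$, and put $\hat K=\tau^{-1}\log[(R+R^\top)/2]$.
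3. Choose $\hat\sigma^2$ so that $(e^{\tau H}\mathbf 1\mathbf 1^\top)_{ii}$, computed with $\hat K$, equals the sample mean of $e^{2\hat\alpha h_i(\tau)}$.

The true parameters solve the population versions of these equations. Each equation is nondegenerate in its own unknown: $g'(\alpha)\ne0$, the matrix $\mathbb Ezz^\top$ is invertible by full support, and Eq. (7) shows that $\mathbb Ez_i^2$ has positive derivative in $\sigma^2$. All exponential moments of $h$ are finite, so the empirical equations and their derivatives converge locally uniformly. The estimators thus exist with probability tending to one, and the central limit theorem with the delta method gives the claim. ∎

## IV. Extension to other growth equations

Suppose now that the heights follow an unknown regular equation. Call it *linearizable at lag $\tau$* if some homeomorphic encoder, together with some equation (2) with homogeneous noise, is exact.

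Let $\mathcal A$ be the finite-dimensional family of such models whose encoder has the form $\varphi(h)=\exp(Gh+c)$, with $G$ invertible.

**Theorem 4 (existence test).** *For data from a regular equation:*

*(i) Every exact model with homogeneous noise belongs to $\mathcal A$.*

*(ii) If the equation is linearizable, then $\inf_{\mathcal A}\mathcal L_m\le\varepsilon_m(\delta)$ with probability at least $1-\delta$.*

*(iii) On any compact subset of $\mathcal A$ that contains no exact model, the minimum of $\mathcal L_m$ converges almost surely to a positive limit.*

*Proof.* Part (i) is Theorem 1 with $Y=h$ and $\Theta=\log\varphi$. Part (ii) follows from (i) and Lemma 2(ii). Part (iii) follows from Lemma 2(i) and (iii), because a compact subset of $\mathcal A$ lies in some $\mathcal F_\Lambda$. ∎

An optimal loss above $\varepsilon_m(\delta)$ on $\mathcal A$ therefore rejects all nonlocal encoders at once, at level $\delta$. There is no need to increase the size of the network and wait for its error to saturate, as proposed in Ref. [5].

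Theorem 4 also excludes a large class of equations outright.

**Corollary 1.** *A regular equation on $N\ge2$ sites with polynomially bounded drift is not linearizable with a connected latent matrix, at any lag and by any encoder.*

*Proof.* Suppose otherwise. The latent field then has the law of $z=\exp(Gh+c)$ at time $\tau$. Fix $h(0)$ and $i\ne j$, and set $v=G^\top(e_j-e_i)\ne0$.

For large $n$, let $A$ be the latent propagator over the final time interval of length $1/n$. Then

$$\frac{z_j(\tau)}{z_i(\tau)}\le\max_l\frac{A_{jl}}{A_{il}}.$$

By connectedness, the entries of $e^{K_\theta/n}$ lie between $C^{-1}n^{1-N}$ and $C$. Equation (8) with $p=\pm2n$ and the Cauchy–Schwarz inequality give

$$\log\mathbb E\,e^{n\,v\cdot h(\tau)}\le C'n\log n. \tag{14}$$

On the other hand, suppose $\|b(h)\|\le C(1+\|h\|)^k$ with $k\ge1$. For $r\ge1$, consider the process $h(0)+rvt/\tau+B(t)$ on $[0,\tau]$. By Girsanov's theorem, its relative entropy with respect to the data process is at most $C''r^{2k}$. The Gibbs variational inequality gives

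$$\log\mathbb E\,e^{n\,v\cdot h(\tau)}\ge n\,v\cdot h(0)+nr\,(v\cdot v)-C''r^{2k}.$$

With $r=n^{1/(2k)}$, the right side grows like $n^{1+1/(2k)}$. This contradicts Eq. (14). ∎

An example is the upwind discretization of Eq. (1), with $\nu,\lambda>0$ and $\Delta x=1$:

$$b_i=\nu(h_{i+1}+h_{i-1}-2h_i)+\frac\lambda2\big[(h_{i+1}-h_i)_+^2+(h_{i-1}-h_i)_+^2\big].$$

The Cole–Hopf map linearizes this scheme only approximately. The corollary shows that no nonlocal correction turns it into a lattice heat equation with homogeneous multiplicative noise.

## V. Conclusion

We have shown that two snapshots determine the Cole–Hopf coordinates of lattice KPZ dynamics, together with the linear equation they satisfy. The lag is arbitrary, and the encoder may mix all sites. This turns the numerical recovery of Ref. [5] into a theorem and removes its assumptions of locality and fine sampling. The same argument gives a test for the existence of an exact linearization.

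Some limitations remain. The lattice is finite, the observations are noiseless, and the latent field is assumed positive with nondegenerate noise. The test of Sec. IV requires regular data and homogeneous latent noise. The loss (10) simulates the latent equation over one lag, whereas the loss of Ref. [5] needs no simulation. Our guarantees concern global minimizers and not a particular optimizer.

Finally, we prove a convergence rate for the parameters but not for an unrestricted encoder. The rigidity argument relies on rare fluctuations, so that rate could be slow at long lags. Determining it is a natural next step.

## Appendix A: Form of the latent equation

We prove Lemma 1. The data have full support, so exactness implies that the support of $w(\tau)$ is the closed orthant $\overline O$.

By the support theorem [16], this support is the closure of the set of time-$\tau$ endpoints of

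$$\dot w=\Big(\tilde K+\sum_k\beta_k(t)M_k\Big)w,\qquad \tilde K=K_\theta-\frac12\sum_kM_k^2,$$

over piecewise smooth controls $\beta$.

Take any control, and on $[\tau-\epsilon,\tau]$ replace it by $\beta_k=s/\epsilon$, with the other components zero. As $\epsilon\to0$, the new endpoint tends to $e^{sM_k}$ times the old one. Thus $e^{sM_k}$ preserves $\overline O$ for all real $s$. Taking $s$ small and of either sign shows that $M_k$ is diagonal. Nondegeneracy then makes the resulting covariance $a_\theta$ invertible.

The controls can now steer $w$ along any smooth path in $O$. Steer it to $e_j+\zeta\mathbf 1$ at time $\tau-\epsilon$, and then switch them off. For $i\ne j$, the $i$-th coordinate of the endpoint is

$$\epsilon K_{\theta,ij}+O(\epsilon^2)+O(\zeta).$$

It must be nonnegative. Letting $\zeta\to0$ and then $\epsilon\to0$ gives $K_{\theta,ij}\ge0$. ∎

## Appendix B: High moments of the linear equation

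We prove Lemma 3.

**Positive moments.** In Eq. (7) at time $\tau$, the constant path has mass $\mu_0=z_i(0)e^{K_{ii}\tau}$. Keeping only this path gives, for all $n>0$,

$$\mathbb Ez_i(\tau)^n\ge\mu_0^n\,e^{n(n-1)\sigma^2\tau/2}. \tag{B1}$$

For the upper bound, let $d(\gamma,\gamma')$ be the total time during which two paths differ. Put $\omega=\sigma^2-\max_{j\ne k}a_{jk}$, which is positive because $a$ is positive definite. The stochastic integrals along two paths have covariance at most $\sigma^2\tau-\omega\,d(\gamma,\gamma')$. For integer $n$, Gaussian integration gives

$$\mathbb Ez_i(\tau)^n\le e^{n(n-1)\sigma^2\tau/2}\,I_n,\qquad I_n=\int e^{-\omega\sum_{k<l}d(\gamma_k,\gamma_l)}\,d\mu^{\otimes n}.$$

Let $|\mu|$ be the total mass. For $0<\epsilon<1/2$, let $\mu_\epsilon$ be the supremum of the masses of open $d$-balls of radius $\epsilon$.

Configurations with $\sum_{k<l}d(\gamma_k,\gamma_l)\ge\epsilon^2n^2/2$ contribute at most $|\mu|^ne^{-\omega\epsilon^2n^2/2}$ to $I_n$. In every other configuration, some $k$ satisfies $\sum_ld(\gamma_k,\gamma_l)<\epsilon^2n$. At most $r=\lfloor\epsilon n\rfloor$ paths then lie outside the $\epsilon$-ball around $\gamma_k$. Hence

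$$I_n\le|\mu|^ne^{-\omega\epsilon^2n^2/2}+n\binom nr|\mu|^{r+1}\mu_\epsilon^{\,n-r-1},$$

and

$$\limsup_{n\to\infty}\frac{\log I_n}{n}\le-\epsilon\log\epsilon-(1-\epsilon)\log(1-\epsilon)+\epsilon\log|\mu|+(1-\epsilon)\log\mu_\epsilon.$$

Let $\mu'$ be the restriction of $\mu$ to paths with at least one jump. The triangle inequality gives

$$\mu_0\le\mu_\epsilon\le\mu_0+\big[(\mu'\otimes\mu')\{d<2\epsilon\}\big]^{1/2}.$$

Jump times have a density, so $(\mu'\otimes\mu')\{d=0\}=0$. Therefore $\mu_\epsilon\to\mu_0$ as $\epsilon\to0$, and $\limsup n^{-1}\log I_n\le\log\mu_0$.

This matches Eq. (B1) up to a factor $e^{o(n)}$. The upper bound extends to real $n$ because $\log\mathbb Ez_i^n$ is convex in $n$, and linear interpolation of $n^2$ between integers has bounded error. We obtain Eq. (11) for $u=x_i$, with $\kappa=\sigma^2\tau$ and $c=(K_{ii}-\sigma^2/2)\tau$.

**Negative moments.** Put $U(x)=\sum_{i\ne j}K_{ij}e^{x_j-x_i}\ge0$ and $c_0=\tau(\operatorname{tr}K-N\sigma^2/2)$. Summing Eq. (3) over sites gives

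$$\sum_ix_i(\tau)=\sum_ix_i(0)+c_0+\sum_iB_i(\tau)+\int_0^\tau U(x(t))\,dt.$$

Tilting the probability by $e^{-n\sum_iB_i(\tau)}$ adds the same drift $-n\bar a$ to every $B_i$. This shifts all coordinates of $x$ equally and leaves $U$ unchanged. Thus

$$\mathbb E\,e^{-n\sum_ix_i(\tau)}=\exp\Big(\frac{N\bar a\tau n^2}{2}-n\sum_ix_i(0)-nc_0\Big)\;\mathbb E\,e^{-n\int_0^\tau U\,dt}.$$

The $n$-th root of the last factor tends to $\exp(-\operatorname{ess\,inf}\int_0^\tau U\,dt)$. A path can move arbitrarily quickly to a near-minimizer of $U$ and remain there. By full support, the essential infimum is therefore $\tau\inf U$, whatever the initial point. This proves Eq. (11) for $u=-\sum_ix_i$, with $\kappa=N\bar a\tau>0$. ∎

## Appendix C: Convexity

We prove Lemma 4. Write $P_t$ for the transition operator of $Y$, and $a$ for its noise covariance.

**A Harnack inequality.** This step follows the coupling proof of Wang's inequality [17]. Run $Y$ from $y$. Run $Y'$ from $y'$ with the same noise and the additional drift

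$$\xi(t)=\frac{Y(t)-Y'(t)}{\tau-t}.$$

The rescaled difference $(Y-Y')/(1-t/\tau)$ solves $\dot V=JV$. The argument for Eq. (5) gives

$$\|Y(t)-Y'(t)\|\le e^{\rho\tau}(1-t/\tau)\|y-y'\|.$$

The paths therefore meet at time $\tau$, and $\int_0^\tau\xi^\top a^{-1}\xi\,dt\le C\|y-y'\|^2$ for a constant $C$.

For any nonnegative function $F$, Girsanov's theorem gives $P_\tau F(y')=\mathbb E[R\,F(Y(\tau))]$. The density $R$ satisfies $\mathbb ER^q\le e^{q(q-1)C\|y-y'\|^2/2}$ for $q>1$. By Hölder's inequality, for $p>1$,

$$\big(P_\tau F(y')\big)^p\le P_\tau(F^p)(y)\,\exp\frac{pC\|y-y'\|^2}{2(p-1)}. \tag{C1}$$

**The function $u$ is Lipschitz.** In Eq. (C1), take $F=e^{nu}$ and $p=1+\epsilon/n$. Take logarithms, divide by $n+\epsilon$, and insert Eq. (11). As $n\to\infty$ we obtain

$$u(y')-u(y)\le\frac{\kappa\epsilon}{2}+\frac{C\|y-y'\|^2}{2\epsilon}.$$

Optimizing over $\epsilon>0$ gives $|u(y')-u(y)|\le\sqrt{\kappa C}\,\|y-y'\|$.

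**The drift is negligible in an initial window.** Fix $y$ and $T>0$, and put $t=T/n$ with $n$ large. Let $g_n=P_{\tau-t}e^{nu}$. By Eq. (5), $\log g_n$ is Lipschitz with constant $\ell n$, where $\ell$ does not depend on $n$ or $T$. Define

$$Z=\log g_n(Y(t)),\qquad \tilde Z=\log g_n(y+B(t)),$$

so that $\mathbb Ee^Z=P_\tau e^{nu}(y)$.

Write $B=a^{1/2}W$. By Eq. (5) and the Cauchy–Schwarz inequality, shifting $W$ by a path $k$ changes each of $Z$ and $\tilde Z$ by at most $c_n\|\dot k\|_{L^2}$, where $c_n^2=C_1Tn$. Gaussian concentration [18] states that such a functional satisfies $\mathbb Ee^{sZ}\le e^{s\mathbb EZ+s^2c_n^2/2}$. With Jensen's inequality, this yields

$$\mathbb Ee^{2Z}\le e^{2c_n^2}\,(\mathbb Ee^Z)^2,$$

and the same bound holds for $\tilde Z$.

Let $\Omega=\{\sup_{s\le t}\|B(s)\|\le r\}$. Then

$$\mathbb P(\Omega^c)\le2d\,\exp\Big(-\frac{r^2n}{2T\max_ia_{ii}}\Big).$$

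For $r$ sufficiently large, depending on $T$ but not on $n$,

$$\mathbb E[e^Z;\Omega^c]\le e^{c_n^2}\,\mathbb P(\Omega^c)^{1/2}\,\mathbb Ee^Z=o(\mathbb Ee^Z),$$

and likewise for $\tilde Z$. On $\Omega$, Eq. (6) gives

$$|Z-\tilde Z|\le\ell\,T\,e^{\rho\tau}\max_{\|v\|\le r}\|b(y+v)\|,$$

which is independent of $n$. Consequently, for each fixed $y$ and $T$,

$$\log P_\tau e^{nu}(y)=\log\mathbb E\,g_n(y+B(t))+O(1). \tag{C2}$$

**Passage to the limit.** Expanding the Gaussian density shows that

$$y\mapsto\log\mathbb E\,g_n(y+B(t))+\frac{y^\top a^{-1}y}{2t}$$

is the logarithm of the Laplace transform of a positive measure, and hence convex. Divide it by $n$ and subtract the constant $\kappa n/2+c$. By Eqs. (11) and (C2), these convex functions converge pointwise to

$$u(y)+\frac{y^\top a^{-1}y}{2T}.$$

This function is therefore convex for every $T>0$. Letting $T\to\infty$ shows that $u$ is convex. ∎
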